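\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A uniform bound for total mean curvature]{A uniform bound for the total mean curvature of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed connected $n$-manifold embeds in Euclidean space with total mean curvature $\int |H|^n$ bounded by a constant depending only on $n$, provided that $n$ is not divisible by four, or $n=4$, or the manifold is nonorientable. In these cases the Willmore--Chen infimum is thereby determined up to a dimensional factor, and its order of magnitude does not depend on the topology. In the remaining cases we obtain a bound linear in the Pontryagin numbers. The proof assembles an arbitrary manifold from a bounded number of fixed spheres, by cutting and regluing along hypersurfaces. All of the unbounded topology is carried by thin tubes around a branch locus of codimension two, and these tubes contribute arbitrarily little to the integral.
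\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $M^n$ be a closed connected smooth manifold. For an immersion of $M$ in Euclidean space, write $A$ for the second fundamental form and $H=\frac1n\tr A$ for the mean curvature vector. The \emph{total mean curvature} $\int_M|H|^n\,dV$ is invariant under scaling. We set
\[
\beta(M):=\inf\int_M|H|^n\,dV,
\]
where the infimum is over smooth embeddings in Euclidean spaces of all dimensions. The study of this quantity was begun by Willmore \cite{W1} for surfaces in $\R^3$, and by Willmore \cite{W2} and Chen \cite{C1,C2} in higher dimensions. The basic problem is to estimate $\beta(M)$ in terms of the topology of $M$. Chen \cite{C1} proved that
\begin{equation}\label{chen}
\beta(M)\geq \Vol(S^n).
\end{equation}
For the full second fundamental form, the theorem of Chern and Lashof \cite{CL} gives the lower bound $\int|A|^n\geq c_n\sum_i b_i(M)$.

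For surfaces the mean curvature behaves differently. Comparison with Lawson's minimal surfaces shows that $\beta<8\pi$ for orientable surfaces of every genus (K\"uhnel--Pinkall \cite{KP}, Kusner \cite{Ku}). This bound is an essential ingredient in the existence theory for minimizers \cite{Si,BK}. Products of Lawson surfaces and spheres show that in higher dimensions too, large Betti numbers are compatible with bounded $\beta$. Such examples are very special, and they leave open whether other manifolds force $\beta$ to be large. To our knowledge this question has not been answered for any $n\geq3$.

The closest results we know for arbitrary manifolds are Jammes's uniform bound for the least conformal volume \cite{Ja} and Gromov's construction of maps $M^n\to\R^n$ with fibers of bounded cardinality \cite{Gr}. Neither gives control of curvature.

\subsection{Statement of the uniform bound}

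If $M$ is orientable and $4$ divides $n$, let $\pp(M)$ be the sum of the absolute values of its Pontryagin numbers. In all other cases let $\pp(M)=0$.

\begin{thm}\label{main}
For every $n\geq3$ there is a constant $C_n$ with the following property. Given a closed connected smooth manifold $M^n$ and $q\in[1,\infty)$, there is a smooth embedding $M\to\R^{6n+3}$ such that
\[
\int_M\left(1+|H|^q\right)dV\leq C_n\left(1+\pp(M)\right).
\]
In particular $\beta(M)\leq C_n(1+\pp(M))$.
\end{thm}

In low dimensions, known theorems on branched covers can replace the topological part of the proof. They give explicit constants, and they remove the dependence on the signature when $n=4$.

\begin{thm}\label{low}
Every closed connected orientable three-manifold satisfies $\beta\leq3\Vol(S^3)$. Every closed connected orientable smooth four-manifold satisfies $\beta\leq5\Vol(S^4)$.
\end{thm}

\begin{cor}\label{cor}
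Let $M^n$, $n\geq3$, be a closed connected smooth manifold. Suppose that $n$ is not divisible by four, or $n=4$, or $M$ is nonorientable, or its Pontryagin numbers vanish. Then
\[
\Vol(S^n)\leq\beta(M)\leq C_n .
\]
\end{cor}

\begin{rmk}
For $q>n$, bounds on the volume and on $\int|A|^q$ allow only finitely many diffeomorphism types (Langer \cite{La}, Breuning \cite{Br}). By Theorem \ref{main}, if $A$ is replaced by $H$ and $4$ does not divide $n$, then one fixed bound allows every diffeomorphism type.
\end{rmk}

\begin{rmk}
The result is incomplete for orientable manifolds of dimension $8,12,16,\dots$. There we prove that $\beta$ is bounded on each oriented cobordism class, but we do not know whether the term $\pp(M)$ can be removed. The constant $C_n$ is not explicit. It does not depend on $q$, but the embedding does, and we do not claim a pointwise bound on $H$.
\end{rmk}

\subsection{Tools required for Theorem \ref{main}}

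We work with maps that are immersions except for two-fold branching along a submanifold of codimension two. Such a branch locus can be smoothed at arbitrarily small cost, however complicated it is (Proposition \ref{smooth}). The model for the smoothing is the complex curve $w\mapsto(w^2,\eps w)$, as is classical for surfaces. It is therefore enough to prove the following.

\begin{thm}\label{branched}
Every closed connected smooth manifold $M^n$, $n\geq3$, admits a branched immersion in $\R^{4n+2}$ with $|H|\leq1$ and volume at most $C_n(1+\pp(M))$.
\end{thm}

The proof has four steps.
\begin{enumerate}
\item We find finitely many spheres in $\R^{4n+2}$, called sheets, such that every $M$ has an immersion lying locally in the sheets. The volume of this immersion is uncontrolled. The construction is in the spirit of triangulations with finitely many vertex types \cite{CT}. It recovers a submanifold from discrete data as a zero set, as in \cite{FMN}.
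\item Using a cobordism, we cancel layers of this immersion in pairs. The result is a map with folds and bounded volume.
\item We exchange the folds for branching by replacing discs with their complements in the sheets. This device goes back to Alexander \cite{Al}.
\item Steps (2) and (3) add an uncontrolled number of summands $S^1\times S^{n-1}$ to $M$. We remove all of them at once, using one further sphere of bounded volume.
\end{enumerate}

In \S\ref{prelim} we fix terminology and prove the smoothing result. The four steps occupy \S\S\ref{sheetsec}--\ref{handlesec}, and \S\ref{proofsec} completes the proofs of the theorems.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and notation}

Throughout, $n\geq3$, and $C_n$ denotes a constant depending only on $n$. The manifold $M$ is connected, but auxiliary manifolds need not be. Spheres carry the standard smooth structure. A \emph{domain} is a compact submanifold of codimension zero, and $DV$ denotes the double of a compact manifold $V$. We use freely that gluing along boundaries and rounding corners are well defined up to diffeomorphism \cite{Ko}.

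If $M$ is orientable we orient it and speak of the \emph{oriented case}. In that case all auxiliary $n$-manifolds are oriented, and all identifications between their open subsets preserve orientation. Otherwise we make no such requirement.

A \emph{$0$-surgery} removes the interiors of two disjoint $n$-discs from the interior of a manifold, and identifies their boundaries by a diffeomorphism that extends over the discs. We record two standard consequences of the disc theorem.
\begin{itemize}
\item[(D1)] If $B\subset S^n$ is a nonempty union of disjoint $n$-discs, then $\cl{S^n\setminus B}$ is diffeomorphic, relative to the boundary, to a manifold obtained from $B$ by $0$-surgeries.
\item[(D2)] Let $P$ be obtained by $0$-surgeries from the disjoint union of $M$ and some spheres. Suppose that $P$ is orientable or that $M$ is nonorientable. Then some component of $P$ is diffeomorphic to $M\#k(S^1\times S^{n-1})$ with $k\geq0$.
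\end{itemize}

\subsection{Branched immersions}

\begin{defn}\label{brdef}
A smooth map $G:P\to\R^N$ of a closed $n$-manifold is a \emph{branched immersion} if it is an immersion outside a closed submanifold $K$ of codimension two, and has the following form near $K$. A neighborhood of $K$ is identified with a disc bundle in a Euclidean plane bundle over $K$, and in local orthonormal trivializations
\[
G(x,w)=\iota(x,w^2),\qquad x\in K,\ w\in\C .
\]
Here $\iota(x,z)$ is an immersion. Its derivative in $z$ at $z=0$ maps $\C$ isometrically onto a plane orthogonal to the image of its derivative in $x$.
\end{defn}

The volume and the mean curvature of $G$ are computed on $P\setminus K$. The mean curvature is bounded there, since near $K$ it is that of $\iota$.

\begin{prop}\label{smooth}
Let $G:P\to\R^N$ be a branched immersion. There are embeddings $G_\eps:P\to\R^{N+2n+1}$ such that, for every $q\in[0,\infty)$,
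\[
\lim_{\eps\to0}\int_P|H_{G_\eps}|^q\,dV_{G_\eps}=\int_{P\setminus K}|H_G|^q\,dV_G .
\]
\end{prop}

\begin{proof}
Embed the plane bundle isometrically in $K\times\R^{2n+1}$. In a local trivialization this embedding is a smooth family of linear isometries $e(x):\C\to\R^{2n+1}$. Let $\psi(|w|)$ be a cutoff function supported in the disc bundle and equal to $1$ for $|w|\leq r$, where $r$ is small. Put
\[
G_\eps=\big(G,\ \eps\,\psi(|w|)\,e(x)w\big).
\]
These maps are immersions, and they converge smoothly to $(G,0)$. Thus their volume densities are uniformly bounded, and the integrands converge pointwise off $K$. By dominated convergence it suffices to bound $|H_{G_\eps}|$ on $\{|w|\leq r\}$ independently of $\eps$. In this proof $C$ may depend on $G$.

Cover $K$ by finitely many compact sets, each contained in a trivializing chart. In such a chart, $G_\eps$ parametrizes $\Psi(K\times Z_\eps)$, where
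\[
\Psi(x,z,\zeta)=(\iota(x,z),e(x)\zeta),\qquad Z_\eps=\{(w^2,\eps w):|w|\leq r\}\subset\C^2 .
\]
The map $\Psi$ is an immersion near $z=\zeta=0$ and does not depend on $\eps$. Let $g$ be the metric it induces. Let $g_0$ be the product of the induced metric on $K$ with the flat metric on $\C^2$. By Definition \ref{brdef} we have $g=g_0$ along $z=\zeta=0$. Hence
\[
|g-g_0|\leq C|(z,\zeta)|,\qquad |\nabla^{g_0}g|\leq C .
\]
Since $Z_\eps$ is a complex curve, $K\times Z_\eps$ is minimal for $g_0$. Its second fundamental form $A_0$ for $g_0$ satisfies
\[
|A_0|\leq\frac{C\eps}{(4|w|^2+\eps^2)^{3/2}},\qquad\text{while}\qquad |(z,\zeta)|=|w|\sqrt{|w|^2+\eps^2}.
\]
Regard the second fundamental forms for $g$ and $g_0$ as taking values in the quotient normal bundle. They then differ by the difference of the two connections. Taking traces gives
\[
|H_g|\leq C\big(|g-g_0|\,|A_0|+1\big)\leq C\Big(\frac{\eps|w|}{4|w|^2+\eps^2}+1\Big)\leq C .
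\]
Composing with the fixed isometric immersion $\Psi$ adds a bounded term, and the required bound follows. Finally, the ambient dimension is at least $2n+1$, so an arbitrarily $C^\infty$-small perturbation makes $G_\eps$ an embedding.
\end{proof}

\subsection{Slits}

Let $G:P\to\R^N$ be a branched immersion with branch locus $K$. Let $j_1,j_2:O\to P\setminus K$ be embeddings of an open $n$-manifold, with disjoint images and with $Gj_1=Gj_2$. Let $L\subset O$ be a compact cooriented hypersurface, possibly with boundary. Cut $P$ along $j_1(L)$ and $j_2(L)$, and glue the positive side of each cut to the negative side of the other. We call this \emph{slitting along $L$}. The map $G$ descends to the resulting closed manifold $P'$.

Near $\partial L$, the manifold $P'$ is a double cover of $O$ branched along $\partial L$. Let $z$ be the normal coordinate given by the normal exponential map of $\partial L$ in the induced metric of $O$. We give $P'$ the smooth structure in which $\sqrt z$ is a normal coordinate. Then $P'\to\R^N$ is a branched immersion with branch locus $K\sqcup\partial L$. It has the same volume and the same bound on $|H|$ as $G$.

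\begin{lemma}\label{slit}
Let $L$ be connected with nonempty boundary, and let $V=L\times[-1,1]\subset O$. Suppose that $P=(M'\#DV)\sqcup\Sigma$, where $M'$ is connected and $\Sigma$ is a sphere. Suppose also that $j_1(V)$ is one half of the double, with the connected sum formed in the other half, and that $j_2(V)\subset\Sigma$. Then slitting along $L\times\{0\}$ produces a manifold diffeomorphic to $M'$.
\end{lemma}

\begin{proof}
Up to diffeomorphism, slitting removes the interiors of $j_1(V)$ and $j_2(V)$ and glues the two boundaries by the reflection $(x,t)\mapsto(x,-t)$ of $\partial V$. The first complement is $M'\#V$, and the reflection extends over $V$. The result is therefore $M'\#\big(V\cup\cl{\Sigma\setminus j_2(V)}\big)=M'\#\Sigma$.
\end{proof}

The lemma applies when $V$ is an orientable regular neighborhood of a connected graph, since every such $V$ is a product $L\times[-1,1]$.

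\section{A finite system of sheets}\label{sheetsec}

From now on $d=2n+1$ and $N=2d$.

\begin{defn}
A \emph{sheet system} is a finite set of oriented embedded $n$-spheres $S_1,\dots,S_s\subset\R^N$, closed under reversal of orientation, with the following property. For $a\neq b$, the set
\[
\Omega_{ab}:=\{y\in S_a\cap S_b:\ S_a\text{ and }S_b\text{ have the same oriented germ at }y\}
\]
has finitely many components. An immersion of an $n$-manifold in $\R^N$ is \emph{sheeted} if each point has a neighborhood that is mapped into one sheet. A branched immersion is sheeted if it is sheeted off its branch locus.
\end{defn}

Note that $\Omega_{ab}$ is open in both $S_a$ and $S_b$.

\begin{defn}
Let $f:X\to\R^N$ and $f':X'\to\R^N$ be immersions of closed $n$-manifolds. We say that $f'$ arises from $f$ by an \emph{elementary replacement} of a domain $E\subset X$ by a domain $E'\subset X'$ if the following two conditions hold.
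\begin{enumerate}
\item There is a diffeomorphism $\cl{X\setminus E}\to\cl{X'\setminus E'}$ which extends to neighborhoods of these sets and there intertwines $f$ and $f'$.
\item Gluing $E$ to $E'$ by the induced map of boundaries gives a sphere.
\end{enumerate}
\end{defn}

\begin{prop}\label{sheets}
There is a sheet system, depending only on $n$, with the following property. For every closed connected $M^n$ there are sheeted immersions $f_t:M_t\to\R^N$ of closed manifolds, $0\leq t\leq T$, such that:
\begin{enumerate}
\item $\Vol(f_0)\leq C_n(1+\pp(M))$;
\item $f_t$ arises from $f_{t-1}$ by an elementary replacement of $E_t\subset M_{t-1}$ by $E_t'\subset M_t$;
\item $M_T$ is diffeomorphic to $M$.
\end{enumerate}
\end{prop}

No bound on $T$ is asserted or needed.

\subsection{Rounding a nearly flat submanifold}

Let $X\subset\R^d$ be a closed $n$-dimensional submanifold or an affine $n$-plane. Write $\NN_R(X)$ for its open $R$-neighborhood and $\pi_X$ for the nearest point projection. Let $\Pi_X(x)$ be the orthogonal projection onto the normal space at $\pi_X(x)$, and set
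\[
\theta_X(x):=\big(\Pi_X(x),\ x-\pi_X(x)\big).
\]
If a symmetric matrix $J$ is close to an orthogonal projection of rank $d-n$, let $\Pi(J)$ be its spectral projection for the eigenvalues near $1$. For a map $\theta=(J,u)$, put $Z(\theta):=\{x:\Pi(J(x))u(x)=0\}$.

Fix a small $\eta=\eta(n)>0$, and then a much smaller $\delta=\delta(n)>0$. We call $X$ \emph{nearly flat} if its reach is at least $1/\delta$. Such an $X$ has the following two properties.
\begin{itemize}
\item[(a)] For $v\in\NN_{30d}(X)$, the map $\theta_X$ is within $\eta/4$ of $\theta_\ell$ in $C^1(B(v,d))$, where $\ell$ is the affine tangent plane at $\pi_X(v)$. Indeed, the derivative of $\Pi_X$ is $O(\delta)$, and the derivative of $x-\pi_X(x)$ is $\Pi_X+O(\delta)$.
\item[(b)] If $\theta$ is within $O(\eta)$ of $\theta_X$ in $C^1(\NN_{10d}(X))$, then $Z(\theta)\cap\NN_{10d}(X)$ is the graph of a normal field on $X$ with $C^1$ norm $O(\eta)$. Indeed, the defining equation is equivalent to $\Pi_X\Pi(J)u=0$, and on each normal disc the left side is $C^1$-close to the identity map.
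\end{itemize}

Choose a finite set $\mathcal L$ of affine $n$-planes such that, for every plane $\ell$ within distance $30d$ of the origin, some $\ell'\in\mathcal L$ satisfies $\|\theta_\ell-\theta_{\ell'}\|_{C^1(B(0,d))}\leq\eta/4$. Choose a smooth $\chi\geq0$ supported in $(-1,1)^d$ with $\sum_{v\in\Z^d}\chi(x-v)=1$.

A \emph{rounding} of a closed nearly flat $X$ is a choice of $\ell_v\in v+\mathcal L$ for each $v\in\Z^d$, such that
\begin{equation}\label{round}
\|\theta_{\ell_v}-\theta_X\|_{C^1(B(v,d))}<\eta\qquad\text{whenever }v\in\NN_{20d}(X).
\end{equation}
By (a), roundings exist, even with error at most $\eta/2$ for all $v\in\NN_{30d}(X)$. By (b), a rounding determines a small normal graph over $X$, namely
\[
X^\sharp:=Z\Big(\sum_v\chi(\,\cdot-v)\,\theta_{\ell_v}\Big)\cap\NN_{10d}(X).
\]
Define $\Phi:\R^d\to\C^d=\R^N$ by $\Phi(x)=(e^{2\pi ix_1},\dots,e^{2\pi ix_d})$. This immersion is invariant under $\Z^d$ and multiplies lengths by $2\pi$.

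\begin{lemma}\label{finite}
There is a sheet system for which all of the immersions $\Phi|_{X^\sharp}$ are sheeted.
\end{lemma}

\begin{proof}
We use the structure $\R_{\mathrm{an},\exp}$, generated by the restricted analytic functions and the exponential function. It is o-minimal \cite{DM}, so every set definable in it has finitely many components. We build $\chi$ and the cutoff below from $e^{-1/t}$, so that they are definable.

Suppose the cube $v+[0,1]^d$ meets $X^\sharp$. Then $(X^\sharp-v)\cap(-1,2)^d$ is determined by the planes $\ell_{v'}-v$ with $v'\in v+\{-1,0,1,2\}^d$. It is therefore one of finitely many submanifolds $Z\subset(-1,2)^d$. These are definable, since each $\theta_\ell$ is affine and $J\mapsto\Pi(J)$ is semialgebraic.

A small neighborhood of a point of $Z$ is mapped by $\Phi$ onto the graph of a definable smooth function $u$ over the tangent plane. Take a round $n$-sphere tangent to this graph at the given point, and write it locally as the graph of $u_0$. With a suitable cutoff $\psi$, the ambient diffeomorphism
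\[
(x,\xi)\mapsto\big(x,\ \xi+\psi(x)(u(x)-u_0(x))\big)
\]
carries it to a definable sphere that contains a smaller piece of the graph of $u$. By compactness, finitely many such spheres suffice for all the points of the sets $Z\cap[0,1]^d$. Take them with both orientations. The set where two of these spheres have the same germ is definable, and $\Omega_{ab}$ is a union of its components.
\end{proof}

\subsection{Proof of Proposition \ref{sheets}}

We use the sheet system of Lemma \ref{finite}. The following three operations change $\Phi|_{X^\sharp}$ by finitely many elementary replacements.

\emph{Changing the rounding.} Condition (\ref{round}) is imposed separately at each $v$, and only finitely many $v$ affect $X^\sharp$. We may therefore change one $\ell_v$ at a time. The normal graphs before and after such a change agree outside a compact subset of the interior of a disc in $X$. The two graphs over this disc glue to its double, which is a sphere.

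\emph{Dilating $X$ by a factor $\Lambda\geq1$.} Each $\lambda X$ with $1\leq\lambda\leq\Lambda$ is nearly flat. Take a rounding of $\lambda X$ with error at most $\eta/2$ on $\NN_{30d}(\lambda X)$. For $\lambda'$ near $\lambda$, it is also a rounding of $\lambda'X$, and it determines the same submanifold. By compactness of $[1,\Lambda]$, this operation reduces to the previous one.

\emph{Performing a surgery.} Let $X'$ be obtained from $X$ by replacing $S^k\times D^{n-k}$ with $D^{k+1}\times S^{n-k-1}$, where $-1\leq k\leq n$. Let $F$ be the closure of the part left unchanged. Since $d=2n+1$, the given embedding near $F$ extends to an embedding of $X'$. The sets $X$ and $X'$ then coincide in a neighborhood of $F$ in $\R^d$. After a large dilation both are nearly flat, and they coincide on $\NN_{100d}(F)$. We may choose roundings of $X$ and $X'$ that agree at the lattice points of $\NN_{20d}(F)$. The two normal graphs then agree over a neighborhood of $F$, and the replaced pieces glue to $\partial(D^{k+1}\times D^{n-k})=S^n$.

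We now use the following results of Thom \cite{Th}. The unoriented cobordism group in dimension $n$ is finite. The oriented group is finitely generated, and the homomorphism given by the Pontryagin numbers has finite kernel. It follows that there is a fixed finite list of closed $n$-manifolds such that $M$ is cobordant to a disjoint union $X_0$ of at most $C_n(1+\pp(M))$ members of the list. In the oriented case the cobordism is oriented.

Fix a nearly flat embedding of each member of the list, and embed $X_0$ by placing its components far apart. Put $f_0=\Phi|_{X_0^\sharp}$. This immersion satisfies (1). By Morse theory, $M$ is obtained from $X_0$ by finitely many surgeries, and the three operations above give the required sequence. \qed

\section{Cancellation of layers}\label{cancelsec}

The \emph{germ} of an immersion $f$ at an interior point $x$ is the germ at $f(x)$ of the image of a small neighborhood of $x$. In the oriented case it carries the induced orientation. The \emph{multiplicity} of $f$ is the largest cardinality of a fiber, with boundary points included.

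\begin{defn}
A \emph{folded immersion} consists of two domains $X_\pm\subset Y_\pm$ in closed $n$-manifolds, sheeted immersions $f_\pm:Y_\pm\to\R^N$, and a diffeomorphism from a collar of $\partial X_+$ in $X_+$ onto a collar of $\partial X_-$ in $X_-$ that intertwines $f_+$ and $f_-$. Its \emph{underlying manifold} is $X=X_+\cup_\partial X_-$.
\end{defn}

In the oriented case, $X$ is oriented as $X_+\cup(-X_-)$.

\begin{prop}\label{cancel}
For every closed connected $M^n$ there is a folded immersion such that:
\begin{enumerate}
\item $X$ is obtained by $0$-surgeries from the disjoint union of $M$ and some spheres;
\item $f_-|_{X_-}$ has multiplicity at most $m_n:=n+N+2\cdot9^N$;
\item $\Vol(f_+|_{X_+})\leq C_n(1+\pp(M))$.
\end{enumerate}
\end{prop}

\begin{proof}
With the notation of Proposition \ref{sheets}, start with
\[
X_+=M_T\sqcup\bigsqcup_{t=1}^TE_t,\qquad X_-=\bigsqcup_{t=1}^TE_t' .
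\]
The underlying manifold is the union of $M$ and $T$ spheres. For a germ $\sigma$, let $\#(U,\sigma)$ be the number of interior points of $U$ with germ $\sigma$. Then
\[
\#(M_t,\sigma)-\#(M_{t-1},\sigma)=\#(E_t',\sigma)-\#(E_t,\sigma).
\]
Summing over $t$, and arguing in the same way for volumes, we obtain
\begin{equation}\label{inv}
\#(X_+,\sigma)\geq\#(X_-,\sigma)\ \text{ for all }\sigma,\qquad
\Vol(X_+)=\Vol(X_-)+\Vol(f_0).
\end{equation}

\emph{General position for the initial boundary.} We may move $\partial E_t$ and $\partial E_t'$ together by any small isotopy. Consider the set of $(n+1)$-tuples of distinct points of $Y_-$ with a common image. Locally, each point of such a tuple is a smooth function of the first, because an immersion has smooth local left inverses. The set is therefore contained in a countable union of $n$-dimensional submanifolds of $Y_-^{n+1}$. These have codimension $n^2$, whereas $(\partial X_-)^{n+1}$ has dimension $n^2-1$. By multijet transversality \cite{GG}, we may assume that $f_-|_{\partial X_-}$ has multiplicity at most $n$.

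\emph{The basic move.} Let $D_\pm$ be closed discs in the interiors of $X_\pm$. Suppose they have neighborhoods that $f_\pm$ embed with the same image, and with the same orientation in the oriented case. Remove the interiors of $D_+$ and $D_-$. The result is again a folded immersion, and $X$ has changed by a $0$-surgery. For each germ, $X_+$ and $X_-$ lose equally many interior points. They also lose equal volumes, so (\ref{inv}) persists.

In the moves below, each new boundary component is embedded by $f_-$ in its own round $(N-1)$-sphere in $\R^N$. We choose the radii successively, using Sard's theorem, so that every subfamily of these spheres intersects transversally. No point then lies on more than $N$ of them. Thus at every stage
\begin{equation}\label{bdry}
f_-|_{\partial X_-}\text{ has multiplicity at most }n+N.
\end{equation}

\emph{Lowering the multiplicity.} Suppose that $f_-|_{X_-}$ has multiplicity $m>m_n$. Let $W\subset\R^N$ be the set of points with exactly $m$ preimages in $X_-$. Since $f_-$ is locally injective and $X_-$ is compact, the cardinality of fibers is upper semicontinuous. Hence $W$ is compact.

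Put $J=2\cdot9^N+1$. By (\ref{bdry}), each $y\in W$ has $J$ distinct preimages $x_1^-,\dots,x_J^-$ in the interior of $X_-$. By (\ref{inv}), there are distinct interior points $x_1^+,\dots,x_J^+$ of $X_+$ with the same respective germs. Let $U_y$ be a small open ball about $y$, and let $O_i^\pm$ be the component of $f_\pm^{-1}(U_y)$ containing $x_i^\pm$. If $U_y$ is small enough, then the following hold.
\begin{itemize}
\item The sets $O_i^\pm$ are distinct and lie in the interiors of $X_\pm$.
\item The sets $O_i^+$ and $O_i^-$ are embedded with the same image, and with the same orientation in the oriented case. After $U_y$ is rescaled to unit size, this image is $C^2$-close to a flat disc.
\item Each $f_-(O_i^-)$ contains $W\cap U_y$.
\end{itemize}
For the last property, note that $X_-\cap f_-^{-1}(U_y)$ lies in $m$ disjoint sets on each of which $f_-$ is injective, and we may take the $O_i^-$ to be among them. A point of $W\cap U_y$ must have a preimage in each of these sets.

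Cover $W$ by finitely many of the $U_y$. Choose $r>0$ such that every ball of radius $10r$ centered in $W$ lies in one of them. Let $y_1,\dots,y_l$ be a maximal $r$-separated subset of $W$, and let $B_k$ be a closed ball about $y_k$ with generic radius in $(r,2r)$. The interiors of the $B_k$ cover $W$. By comparing volumes, each $B_k$ meets at most $9^N$ of the others.

For each $k$, take a set $U_y\supset B(y_k,10r)$. The sets $O_i^\pm\cap f_\pm^{-1}(B_k)$, $1\leq i\leq J$, are $J$ pairs of discs to which the basic move applies. We select one pair for each $k$, in order, so that all the selected discs are disjoint. To see that this is possible, consider a disc selected earlier over a ball that meets $B_k$. It is connected and lies over $U_y$, so it meets at most one of the sets $O_i^\pm$. Hence at most $2\cdot9^N<J$ of the pairs are excluded.

Perform the basic move on all the selected pairs. Every point of $W$ loses a preimage in $X_-$, and no point gains one. The multiplicity has therefore dropped. Repeating this step gives (2), and (1) holds by construction. Finally, (2) gives $\Vol(X_-)\leq m_n\sum_a\Vol(S_a)$, and (3) follows from (\ref{inv}).
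\end{proof}

\section{Exchanging folds for branching}\label{foldsec}

In this section $f:Y\to\R^N$ is a sheeted immersion of a closed $n$-manifold. A subset of $Y$ is \emph{simple} if $f$ embeds a neighborhood of it in a single sheet, preserving orientation in the oriented case.

\begin{defn}
The empty domain has length $0$. A domain $U\subset Y$ has \emph{length at most $r$} if there are a domain $V$ of length at most $r-1$ and a simple union $B$ of disjoint handles attached to $V$, such that $V\cup B$ is obtained from $U$ by adding an exterior collar. We allow $B$ to be empty.
\end{defn}

\begin{lemma}\label{length}
If $f|_U$ has multiplicity at most $m$, then $U$ has length at most $(n+1)(N+1)ms$.
\end{lemma}

\begin{proof}
For $y\in f(U)$, choose disjoint simple open neighborhoods $O_{y,j}$, $j\leq m$, of the preimages of $y$ in $U$, and choose a sheet for each. Choose an open set $U_y\ni y$ with $U\cap f^{-1}(U_y)\subset\bigcup_jO_{y,j}$. The cover $\{U_y\}$ of the compact set $f(U)\subset\R^N$ has a finite open refinement that splits into $N+1$ families, each consisting of pairwise disjoint sets. For each member $U'$ of the refinement, fix $y$ with $U'\subset U_y$.

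Group the sets $O_{y,j}\cap f^{-1}(U')$ according to the family of $U'$, the index $j$, and the chosen sheet. The sets in one group have disjoint images, so their union is simple. Thus $U$ is covered by at most $(N+1)ms$ simple open sets $O_i$.

Thicken the simplices of a sufficiently fine smooth triangulation of $U$. This gives a handle decomposition of $U$ with an exterior collar added, in which every handle lies in some $O_i$ and handles of equal index are disjoint. Group the handles by their index and by $i$, and attach the groups in order of increasing index. Each group is simple. Containment in $O_i$ is an open condition, so each intermediate stage, together with its handle decomposition, can be enlarged by a thin collar. This gives the stated bound.
\end{proof}

\begin{lemma}\label{complete}
Let $U\subset Y$ have length at most $r$. Then there is a sheeted branched immersion $G:Q\to\R^N$ of volume at most $r\max_a\Vol(S_a)$ with the following properties.
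\begin{enumerate}
\item A neighborhood of $U$ embeds in the complement of the branch locus, and $G=f$ on it.
\item Relative to its boundary $\partial U$, the manifold $\cl{Q\setminus U}$ is diffeomorphic to one obtained from $U$ by $0$-surgeries.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $r$, taking $Q$ to be empty when $r=0$. Let $V$ and $B$ be as in the definition, and let $Q_0$ be the manifold given by the inductive hypothesis for $V$. If $B$ is empty, take $Q=Q_0$.

Otherwise, identify a neighborhood of $B$ with its image in a sheet $S$, and let $L=V\cap B\subset\partial V$ be the attaching region. A neighborhood of $L$ in $Y$ embeds both in the unbranched part of $Q_0$ and in $S$, compatibly with the maps to $\R^N$. Let $Q$ be obtained by slitting $Q_0\sqcup S$ along $L$. It satisfies the volume bound.

In the slitting, the side of $L$ in $Q_0$ that faces $V$ is glued to the side of $L$ in $S$ that faces $B$. Hence $Q$ is the union, along their common boundary, of
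\[
V\cup_LB\qquad\text{and}\qquad\cl{Q_0\setminus V}\cup_L\cl{S\setminus B}.
\]
On the first piece $G=f$. The new branch locus $\partial L$ lies in the boundary of that piece, and $U$ lies in its interior. This proves (1).

By induction, $\cl{Q_0\setminus V}$ is obtained from $V$ by $0$-surgeries, relative to the boundary. By (D1), the same relation holds between $\cl{S\setminus B}$ and $B$. The gluing along $L$ is the same in both pieces, and near $\partial L$ each piece is the product of $\partial L$ with a planar sector. So, after corners are rounded, the second piece is obtained from the first by $0$-surgeries, relative to the boundary. Since $V\cup B$ differs from $U$ by a collar, (2) follows.
\end{proof}

\begin{prop}\label{stable}
For every closed connected $M^n$ there are $k\geq0$ and a sheeted branched immersion of $M\#k(S^1\times S^{n-1})$ with volume at most $C_n(1+\pp(M))$.
\end{prop}

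\begin{proof}
Take the folded immersion of Proposition \ref{cancel}. Apply Lemmas \ref{length} and \ref{complete} to $X_-\subset Y_-$ to obtain $Q$, with volume at most $C_n$. Put
\[
P=X_+\cup_\partial\cl{Q\setminus X_-}.
\]
The collars of $X_+$ and $X_-$ are identified compatibly with $f_\pm$. So a neighborhood of the seam in $P$ is identified with a neighborhood of $\partial X_-$ in $Q$, and the maps on the two parts fit together to form a sheeted branched immersion. It satisfies the required volume bound.

The manifold $P$ is obtained from $X_+\cup_\partial X_-$ by $0$-surgeries, and hence from the union of $M$ and some spheres by $0$-surgeries. In the oriented case $P$ is oriented. We keep the component given by (D2) and discard the others.
\end{proof}

\section{Removing the handles}\label{handlesec}

To remove the summands $S^1\times S^{n-1}$ by Lemma \ref{slit}, we need a branched immersion of a sphere that contains a prescribed thickened graph. Its volume must be bounded independently of the graph.

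\begin{prop}\label{sphere}
Let $f$ be a sheeted immersion of an oriented open $n$-manifold, and let $\Gamma$ be a finite connected graph embedded in it. After a small isotopy of $\Gamma$, there are a branched immersion $G:\Sigma\to\R^N$ of a sphere and an embedding $j$ of a neighborhood of $\Gamma$ in the unbranched part of $\Sigma$, such that
\[
Gj=f,\qquad\Vol(G)\leq C_n,\qquad|H_G|\leq C_n .
\]
\end{prop}

\begin{proof}
An \emph{overlap} is a pair $a<b$ together with a component $c$ of $\Omega_{ab}$. There are finitely many overlaps. We will slit the sheets together along one disc for each overlap. This creates a bounded number of handles, which we remove using data fixed in advance. Since $n\geq3$, one-dimensional subsets of a sheet can be made disjoint by general position.

\emph{Step 1: the fixed data.} For each overlap $c\subset\Omega_{ab}$, choose a point $y_c\in c$ and a short arc through it in $c$, with all these arcs disjoint. Assign one half of the arc to $S_a$ and the other half to $S_b$. In each sheet $S_a$, choose an embedded tree $\tau_a$ that has the assigned half arcs among its terminal edges, with the points $y_c$ as leaves. Join the trees abstractly at the points $y_c$ to form a graph $\Gamma_0$.

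The sheets $S_a$ and $S_b$ have the same oriented germ at $y_c$. Thin neighborhoods of the trees therefore glue to an oriented regular neighborhood $V_0$ of $\Gamma_0$, with an immersion in $\R^N$. Each component of $V_0$ embeds in $S^n$. Since $N\geq2n$, its immersion extends to an immersion of $S^n$. Fix one such \emph{auxiliary sphere} for each component. All of these choices depend only on $n$.

\emph{Step 2: labelling $\Gamma$.} Cut $\Gamma$ at finitely many interior points of edges, so that each closed piece has a neighborhood that $f$ maps into a single sheet, preserving orientation. Label each piece by this sheet. Undo every cut that has the same label on both sides, and call the remaining cuts \emph{transition points}. The image of a transition point with labels $a$ and $b$ lies in $\Omega_{ab}$.

The labelling remains valid under small isotopies of $\Gamma$. After such an isotopy, for each $a$ the union of the closed pieces labelled $a$ is embedded by $f$ in $S_a$, and its image $\Gamma_a$ is disjoint from $\tau_a$.

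\emph{Step 3: the slits.} For each overlap $c\subset\Omega_{ab}$, mark the point $y_c$ and the images in $c$ of the transition points with labels $a,b$. Since $c$ is connected and open, there is an embedded arc in $c$ whose interior passes through all the marked points. We choose these arcs so that:
\begin{itemize}
\item the arc for $c$ meets $\Gamma_a\cup\tau_a$ in $S_a$, and $\Gamma_b\cup\tau_b$ in $S_b$, only at its marked points, and it is not tangent to the graphs there;
\item the arcs for two overlaps involving a common sheet are disjoint.
\end{itemize}
Thicken each arc to a thin $(n-1)$-disc $L_c\subset c$ with the same disjointness properties, transverse to the graphs at the marked points.

Slit the abstract disjoint union $\bigsqcup_aS_a$ along all the discs $L_c$. The result is a branched immersion of an oriented manifold $\Sigma_0$, with volume $\sum_a\Vol(S_a)$. At each marked point, the graph in $S_a$ reaches $L_c$ from one side and the graph in $S_b$ reaches it from the other. These two ends are joined by the slitting. Hence thin neighborhoods of $\Gamma$ and $\Gamma_0$ embed disjointly in the unbranched part of $\Sigma_0$, compatibly with their immersions.

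\emph{Step 4: the topology of $\Sigma_0$.} We claim that $\Sigma_0\cong DV_0$, with the neighborhood of $\Gamma_0$ as one half of the double. For this claim we may ignore $\Gamma$. Shrink each $L_c$ to a small disc about $y_c$, by an isotopy of $c$ that is supported near $L_c$ and fixes $\tau_a$ and $\tau_b$. Performing the same isotopy in both sheets does not change the diffeomorphism type of the pair $(\Sigma_0,\Gamma_0)$.

Now thicken $\tau_a$ to an $n$-disc $B_a\subset S_a$ whose boundary contains the slits in $S_a$. The discs $B_a$, glued along the slits, form $V_0$. The closure of its complement in $\Sigma_0$ consists of the discs $\cl{S_a\setminus B_a}$, glued in the same pattern. Each of these is diffeomorphic to $B_a$ relative to the boundary, and the claim follows.

Finally, take the component of $\Sigma_0$ that contains $\Gamma$. It is the double of a component $V_0'$ of $V_0$. Write $V_0'=L\times[-1,1]$, and slit this component of $\Sigma_0$ and the auxiliary sphere of $V_0'$ along $L$. By Lemma \ref{slit}, applied with $M'=S^n$, the result is a sphere $\Sigma$. This last slit does not affect a neighborhood of $\Gamma$. The volume and the mean curvature of $\Sigma$ are bounded in terms of those of the sheets and the auxiliary spheres.
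\end{proof}

\section{Proofs of Theorems}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{branched}]
Let $P=M\#k(S^1\times S^{n-1})$ carry the branched immersion of Proposition \ref{stable}. Since it is sheeted, it satisfies $|H|\leq C_n$.

Suppose that $k>0$. Then $P=M\#DV$, where $V$ is an orientable regular neighborhood of a connected graph $\Gamma$. The branch locus has codimension two, so after an isotopy $\Gamma$ avoids it. Apply Proposition \ref{sphere} to an oriented neighborhood of $\Gamma$ to obtain a sphere $\Sigma$. Shrink $V$ so that it lies in the domain of the embedding $j$. Write $V=L\times[-1,1]$, and slit $P\sqcup\Sigma$ along $L$. By Lemma \ref{slit}, the resulting manifold is diffeomorphic to $M$.

For every $k$ we thus obtain a branched immersion of $M$ with $|H|\leq C_n$ and volume at most $C_n(1+\pp(M))$. A dilation by a factor depending only on $n$ makes $|H|\leq1$.
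\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{smooth}, with exponents $0$ and $q$, to the branched immersion $G$ of Theorem \ref{branched}. For small $\eps$ we obtain an embedding in $\R^{N+2n+1}=\R^{6n+3}$ with
\[
\int_M(1+|H|^q)\,dV\leq2\Vol(G)+1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Every closed connected orientable three-manifold is a simple three-fold cover of $S^3$ branched over a knot \cite{Hi,Mo}. Every closed connected orientable PL four-manifold is a simple five-fold cover of $S^4$ branched over a locally flat PL surface \cite{IP}. In both cases we may take the branch set to be smooth. Since the covers are simple, the local degree is two along the ramification locus and one elsewhere.

Near the ramification locus, the covering is determined by a fiberwise connected double cover of the pulled-back unit normal circle bundle of the branch set. This double cover is the unit circle bundle of a Euclidean plane bundle. Use that bundle and the normal exponential map of the round sphere to smooth the covering space. The smooth structure so obtained is compatible with the PL structure, and so in these dimensions it is diffeomorphic to the given one.

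The composition $M\to S^n\subset\R^{n+1}$ is now a branched immersion with $|H|=1$. Its volume is $\Vol(S^n)$ times the degree of the cover. Proposition \ref{smooth} with $q=n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The lower bound is (\ref{chen}). For orientable four-manifolds the upper bound is Theorem \ref{low}. In all the other cases $\pp(M)=0$, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J. W. Alexander, \emph{Note on Riemann spaces}, Bull. Amer. Math. Soc. \textbf{26} (1920), 370--372.

\bibitem{BK} M. Bauer and E. Kuwert, \emph{Existence of minimizing Willmore surfaces of prescribed genus}, Int. Math. Res. Not. (2003), 553--576.

\bibitem{Br} P. Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. \textbf{25} (2015), 1344--1386.

\bibitem{C1} B.-Y. Chen, \emph{On the total curvature of immersed manifolds, I}, Amer. J. Math. \textbf{93} (1971), 148--162.

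\bibitem{C2} B.-Y. Chen, \emph{Total mean curvature and submanifolds of finite type}, World Scientific, 1984.

\bibitem{CL} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds, II}, Michigan Math. J. \textbf{5} (1958), 5--12.

\bibitem{CT} D. Cooper and W. P. Thurston, \emph{Triangulating 3-manifolds using 5 vertex link types}, Topology \textbf{27} (1988), 23--25.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

\bibitem{FMN} C. Fefferman, S. Mitter and H. Narayanan, \emph{Testing the manifold hypothesis}, J. Amer. Math. Soc. \textbf{29} (2016), 983--1049.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their singularities}, Springer, 1973.

\bibitem{Gr} M. Gromov, \emph{Singularities, expanders and topology of maps, Parts 1 and 2}, Geom. Funct. Anal. \textbf{19} (2009), 743--841; \textbf{20} (2010), 416--526.

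\bibitem{Hi} H. M. Hilden, \emph{Every closed orientable 3-manifold is a 3-fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1243--1244.

\bibitem{IP} M. Iori and R. Piergallini, \emph{4-manifolds as covers of the 4-sphere branched over non-singular surfaces}, Geom. Topol. \textbf{6} (2002), 393--401.

\bibitem{Ja} P. Jammes, \emph{Volume conforme et chirurgies}, Geom. Dedicata (2008).

\bibitem{Ko} A. Kosinski, \emph{Differential manifolds}, Academic Press, 1993.

\bibitem{KP} W. K\"uhnel and U. Pinkall, \emph{On total mean curvatures}, Quart. J. Math. Oxford \textbf{37} (1986), 437--447.

\bibitem{Ku} R. Kusner, \emph{Comparison surfaces for the Willmore problem}, Pacific J. Math. \textbf{138} (1989), 317--345.

\bibitem{La} J. Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. \textbf{270} (1985), 223--234.

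\bibitem{Mo} J. M. Montesinos, \emph{A representation of closed, orientable 3-manifolds as 3-fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 845--846.

\bibitem{Si} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

\bibitem{Th} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{W1} T. J. Willmore, \emph{Note on embedded surfaces}, An. \c{S}ti. Univ. ``Al. I. Cuza'' Ia\c{s}i Sec\c{t}. I a Mat. \textbf{11B} (1965), 493--496.

\bibitem{W2} T. J. Willmore, \emph{Mean curvature of Riemannian immersions}, J. London Math. Soc. (2) \textbf{3} (1971), 307--310.

\end{thebibliography}

\end{document}
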